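\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\rd}{\mathrm d}
\newcommand{\fh}{\mathfrak h}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\sa}{\mathsf a}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Energy Minimizers and Pull-In for a MEMS Model]{Energy Minimizers and Pull-In for a Three-Dimensional MEMS Model with Heterogeneous Dielectric Properties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Minimizers, shape derivative, obstacle problem, pull-in voltage}

\begin{abstract}
A clamped elastic plate is attracted by a ground plate with a thin insulating coating, and the two plates may touch. Energy minimizers and their Euler-Lagrange equation were known for two-dimensional devices. Both are obtained here for three-dimensional devices with plates of arbitrary shape, under a growth condition on the data which is weaker than the earlier ones and has optimal exponents. For a constant applied voltage and a coating of large capacitance, a pull-in voltage is identified. Below it the minimizer is unique and free of contact, and at this voltage there are at least two minimizers. Above it all minimizers touch the ground plate, for all voltages if self-stretching is neglected and the plate is convex or smooth.
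\end{abstract}

\maketitle

\section{Introduction}

In an electrostatic microelectromechanical system (MEMS), a voltage pulls an elastic plate towards a rigid ground plate. If the latter carries an insulating coating, then the plates can touch without a short circuit, and equilibria solve an obstacle problem coupled to the equation for the electrostatic potential. Lauren\c{c}ot and Walker \cite{LW19,LW20} constructed energy minimizers for a coating of positive thickness. The limit of a vanishing thickness, in which the coating turns into a Robin condition, was derived by Lauren\c{c}ot, Nik, and Walker in \cite{LNW19}. In \cite{LNW20} these authors proved that the limit energy has a minimizer and identified the Euler-Lagrange equation. In \cite{LNW21} they obtained existence without a compatibility condition imposed in \cite{LNW20}.

These existence results concern two-dimensional devices, in which the plate is an interval. The three-dimensional free boundary models of \cite{LW15,Ni21} have no coating on the ground plate and exclude contact. Moreover, three questions are left open in \cite[Section~2]{LNW20}: whether minimizers touch the ground plate, whether they are unique, and whether the Euler-Lagrange equation has other solutions. Results of this kind are available for a reduced model in which the potential is explicit \cite{LW17}. The aim of this paper is to extend the main theorems of \cite{LNW20} to three-dimensional devices, to weaken their assumptions, and to address the three questions. The last two points are new for two-dimensional devices as well.

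We now describe the model. Let $n\in\{1,2\}$, let $D\subset\R^n$ be a bounded domain, on which no regularity is imposed, and let $H>0$. The ground plate lies at height $z=-H$, and the elastic plate is the graph of a function in
\[
\bar S_0:=\{u\in H_0^2(D)\,:\,u\ge -H\}\,.
\]
The gap between the plates and the coincidence set are
\[
\Omega(u):=\{(x,z)\in D\times\R\,:\,-H<z<u(x)\}\,,\qquad \cC(u):=\{x\in D\,:\,u(x)=-H\}\,.
\]
Given functions $\sigma$, $h$, and $\fh$, put $h_u(x,z):=h(x,z,u(x))$ and $\fh_u(x):=\fh(x,u(x))$. The electrostatic potential $\psi_u$ solves
\begin{equation}\label{pot}
\begin{aligned}
\Delta\psi_u&=0&&\text{in }\Omega(u)\,,\\
-\partial_z\psi_u+\sigma(\psi_u-\fh_u)&=0&&\text{on }(D\setminus\cC(u))\times\{-H\}\,,\\
\psi_u&=h_u&&\text{on the rest of }\partial\Omega(u)\,.
\end{aligned}
\end{equation}
The total energy is $E:=E_m+E_e$, where, with $\beta>0$ and $\tau,\alpha\ge0$,
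\begin{align*}
E_m(u)&:=\frac\beta2\|\Delta u\|_{L_2(D)}^2+\Big(\frac\tau2+\frac\alpha4\|\nabla u\|_{L_2(D)}^2\Big)\|\nabla u\|_{L_2(D)}^2\,,\\
E_e(u)&:=-\frac12\int_{\Omega(u)}|\nabla\psi_u|^2\,\rd(x,z)-\frac12\int_D\sigma\,|\psi_u(\cdot,-H)-\fh_u|^2\,\rd x\,.
\end{align*}

Two steps of \cite{LNW20} break down when $n=2$. First, for $\alpha=0$ the lack of an evident lower bound on $E$ is overcome there by a penalization and Boggio's comparison principle, which fails for general plates \cite{GS14}. We show instead that $E$ is coercive, by using a comparison potential which lets the obstacle control the gradient term. Second, the electrostatic force involves the trace of $\partial_z\psi_u$ on the graph of $u$. For $n=2$ this graph need not be Lipschitz, the set $\cC(u)$ may be very irregular, and the curvature term in the estimate of $\nabla\partial_z\psi_u$ is critical. We handle it with a trace inequality whose constant depends only on the $H^2$-norm of $u$.

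\section{Main Results}

Functions in $H_0^2(D)$ are extended by zero, and are then continuous on $\R^n$. We write $\|u\|:=\|\Delta u\|_{L_2(D)}=\|\nabla^2u\|_{L_2(D)}$ and $u_\pm:=\max\{\pm u,0\}$, and $\|\cdot\|_p$ denotes an $L_p$-norm. We always assume that
\begin{equation}\label{A0}
0<\sigma\in C(\R^n)\,,\qquad h\in C^1(\R^n\times[-H,\infty)^2)\,,\qquad \fh\in C(\R^n\times[-H,\infty))\,.
\end{equation}
Some results require the standing assumption of \cite{LNW20}:
\begin{equation}\label{A1}
\sigma,h\in C^2\,,\quad \fh\in C^1\,,\quad \partial_zh(x,-H,w)=\sigma(x)[h(x,-H,w)-\fh(x,w)]
\end{equation}
for $x\in D$ and $w\ge-H$. The potential prescribed on the elastic plate is the restriction to its graph of
\[
\Phi(x,z):=h(x,z,z)\,.
\]

\subsection{The Electrostatic Potential}

Under \eqref{A0}, problem \eqref{pot} has a unique variational solution $\psi_u=h_u+\chi_u$ for each $u\in\bar S_0$, see Section~\ref{S31}. We fix $r:=4$ if $n=2$, and let $r\in[4,\infty)$ be arbitrary if $n=1$.

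\begin{theorem}\label{T1}
Assume \eqref{A1} and let $u\in\bar S_0$. Then $\partial_z\psi_u\in H^1(\Omega(u))$. Boundary values being taken along vertical lines, the Robin condition in \eqref{pot} holds almost everywhere, and the function
\[
q_u:=\partial_z\chi_u(\cdot,u)\ \text{ in }D\setminus\cC(u)\,,\qquad q_u:=0\ \text{ in }\cC(u)\,,
\]
belongs to $L_r(D)$.
\end{theorem}

For $n=1$, Laplace's equation then gives $\psi_u\in H^2(\Omega(u))$, as in \cite[Theorem~2.2]{LNW20}. For $n=2$ we neither claim nor need control of all horizontal second derivatives.

\subsection{Existence of Energy Minimizers}

For $w\ge0$ we define
\[
m(w):=\sup_{x\in D}\Big\{\int_0^w|\nabla\Phi(x,z)|^2\,\rd z+|\fh(x,w)|^2\Big\}\,.
\]

\begin{theorem}\label{T2}
Let $\gamma:=2$ if $\alpha=0$ and $\gamma:=4$ if $\alpha>0$, and assume that
\begin{equation}\label{growth}
m(w)=o(w^\gamma)\quad\text{as }w\to\infty\,.
\end{equation}
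Then $E$ is coercive on $\bar S_0$ and has a minimizer in $\bar S_0$.
\end{theorem}

The hypotheses of \cite[Theorem~2.3]{LNW20} imply $m(w)=O(w)$ for $\alpha=0$ and $m(w)=O(w^2)$ for $\alpha>0$, and those of \cite{LNW21} imply $m(w)=O(w)$. Both papers also restrict the growth of $h$ away from the diagonal $z=w$, which is not needed here. Remark~\ref{R1} shows that $o$ cannot be replaced by $O$ in \eqref{growth}.

\subsection{Euler-Lagrange Equation}

For $u\in\bar S_0$ we set $p_u(x):=q_u(x)-\partial_wh(x,u(x),u(x))$ and
\begin{equation}\label{g}
g(u):=\frac12(1+|\nabla u|^2)\,p_u^2+\sigma\,[\psi_u(\cdot,-H)-\fh_u]\,\partial_w\fh(\cdot,u)-\frac12|(\nabla\Phi)(\cdot,u)|^2\,.
\end{equation}
On $\cC(u)$ we have $\nabla u=0$ and $\psi_u(\cdot,-H)=h(\cdot,-H,-H)$ almost everywhere. Hence, for $n=1$, this is the electrostatic force of \cite{LNW20}.

\begin{theorem}\label{T3}
Assume \eqref{A1}. The map $g:\bar S_0\to L_p(D)$ is continuous for $1\le p<r/2$, and
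\begin{equation}\label{ftc}
E_e(v)-E_e(u)=\int_0^1\int_Dg(u+t(v-u))\,(v-u)\,\rd x\,\rd t\,,\qquad u,v\in\bar S_0\,.
\end{equation}
Every local minimizer $u$ of $E$ in $\bar S_0$ satisfies, for all $v\in\bar S_0$,
\begin{equation}\label{VI}
\int_D\Big\{\beta\Delta u\,\Delta(v-u)+(\tau+\alpha\|\nabla u\|_2^2)\nabla u\cdot\nabla(v-u)+g(u)(v-u)\Big\}\,\rd x\ge0\,.
\end{equation}
In particular, \eqref{VI} has a solution if \eqref{growth} holds.
\end{theorem}

\subsection{Touchdown and Non-Uniqueness}

We finally consider the data of \cite[Example~2.1]{LNW20}, which describe a constant voltage $V>0$:
\begin{equation}\label{ex}
h(x,z,w)=V\,\frac{1+\sigma(x)(H+z)}{1+\sigma(x)(H+w)}\,,\qquad\fh=0\,,\qquad\sigma=\lambda\sigma_0\,.
\end{equation}
Here $0<\sigma_0\in C^2(\R^n)$ is fixed, and $\lambda\ge1$ measures the capacitance of the coating. Conditions \eqref{A1} and \eqref{growth} hold. We say that $u$ \emph{touches down} if $\cC(u)\neq\emptyset$ and that it is \emph{contact-free} otherwise.

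\begin{theorem}\label{T4}
Assume \eqref{ex}. There are positive constants $V_1,c_1,c_2,c_3,\lambda_*$, independent of $\lambda$ and $V$, with the following properties.
\begin{itemize}
\item[\bf(a)] For $V\le V_1$, the energy has a contact-free strict local minimizer $u_V$. It is the unique minimizer if $V\le c_1\lambda^{-1/2}$.
\item[\bf(b)] For $\lambda\ge\lambda_*$ there is $V_*\in[c_1\lambda^{-1/2},c_2\lambda^{-1/2}]$ with $V_*<V_1$ such that:
\begin{itemize}
\item[(i)] if $V<V_*$, then $u_V$ is the unique minimizer;
\item[(ii)] if $V=V_*$, then $u_V$ is a minimizer, and there is another minimizer, which touches down;
\item[(iii)] if $V_*<V\le c_3\lambda^{1/2}$, then every minimizer touches down.
\end{itemize}
\end{itemize}
\end{theorem}

Thus minimizers are not unique in general. Moreover, for $V_*<V\le V_1$, the function $u_V$ solves \eqref{VI} without being a minimizer. The next result applies to all solutions of \eqref{VI}.

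\begin{theorem}\label{T5}
Assume \eqref{ex}, that $\alpha=0$, and that $D$ is convex or of class $C^{1,1}$. There is $V_2>0$, independent of $\lambda\ge1$, such that every solution to \eqref{VI} touches down if $V>V_2$. Consequently, if $\lambda\ge\max\{\lambda_*,(V_2/c_3)^2\}$, then all minimizers touch down for every $V>V_*$.
\end{theorem}

We do not know whether a single threshold also exists for $\lambda<\lambda_*$, nor whether the upper bound on $V$ in (iii) can be removed when $\alpha>0$.

\section{Existence, Continuity, and Regularity of the Potential}

We shall approximate elements of $\bar S_0$ by functions in the convex set
\[
\cD:=\{u\in C_c^\infty(D)\,:\,u>-H\}\,.
\]
This set is dense in $\bar S_0$, since $(1-\varepsilon)u\ge-H+\varepsilon H$ for $u\in\bar S_0$ and since convergence in $H_0^2(D)$ is uniform.

\subsection{Variational Solution}\label{S31}

Let $Q:=D\times(-H,\infty)$ and let $X$ be the space of all $\theta\in H^1(Q)$ with $\theta(\cdot,z)\in H_0^1(D)$ for almost all $z$. Restrictions of functions in $C_c^\infty(D\times\R)$ are dense in $X$. By Poincar\'e's inequality in $x$ and the trace theorem,
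\[
\sa(\chi,\theta):=\int_Q\nabla\chi\cdot\nabla\theta\,\rd(x,z)+\int_D\sigma\,(\chi\theta)(\cdot,-H)\,\rd x
\]
is an equivalent scalar product on $X$. This remains true for $\sigma\ge0$, and the coercivity constant does not depend on $\sigma$. For $u\in\bar S_0$ we put
\[
H_B^1(\Omega(u)):=\{\theta\in X\,:\,\theta=0\text{ a.e. in }Q\setminus\Omega(u)\}\,,
\]
and we let $\mathcal T(u)$ be the set of restrictions to $Q$ of smooth functions with compact support in $\{(x,z)\in D\times\R:z<u(x)\}$.

\begin{lemma}\label{L31}
$\mathcal T(u)$ is dense in $H_B^1(\Omega(u))$.
\end{lemma}

\begin{proof}
Let $\theta\in H_B^1(\Omega(u))$. The translates $\theta_\varepsilon(x,z):=\theta(x,z+\varepsilon)$ converge to $\theta$ in $X$ as $\varepsilon\to0^+$ and vanish for $z>u(x)-\varepsilon$. As $u$ is uniformly continuous, there is a smooth $\eta$ with bounded gradient which equals $1$ for $z\le u(x)-\varepsilon$ and $0$ for $z\ge u(x)-\varepsilon/4$. If $\theta_j\in C_c^\infty(D\times\R)$ converge to $\theta_\varepsilon$ in $X$, then so do $\eta\theta_j\in\mathcal T(u)$.
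\end{proof}

In particular, for $n=1$ our space is that of \cite{LNW20}. We define $\chi_u$ as the unique minimizer on $H_B^1(\Omega(u))$ of
\[
\mathcal G(u)[\theta]:=\frac12\int_{\Omega(u)}|\nabla(\theta+h_u)|^2\,\rd(x,z)+\frac12\int_D\sigma\,|(\theta+h_u)(\cdot,-H)-\fh_u|^2\,\rd x\,,
\]
so that $E_e(u)=-\mathcal G(u)[\chi_u]$. With $F_u:=\mathbf 1_{\Omega(u)}\nabla h_u$ and $b_u:=h_u(\cdot,-H)-\fh_u$, it is characterized by
\begin{equation}\label{weak0}
\sa(\chi_u,\theta)=-\int_QF_u\cdot\nabla\theta\,\rd(x,z)-\int_D\sigma b_u\,\theta(\cdot,-H)\,\rd x\,,\qquad\theta\in H_B^1(\Omega(u))\,.
\end{equation}
Under \eqref{A1}, the function $f_u:=\mathbf 1_{\Omega(u)}\Delta h_u$ belongs to $L_2(Q)$ and depends continuously on $u\in\bar S_0$, because $H^2_0(D)$ embeds in $W_4^1(D)$. Integrating by parts for $\theta\in\mathcal T(u)$ and using $\partial_zh_u(\cdot,-H)=\sigma b_u$, we see that $\chi=\chi_u$ solves
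\begin{equation}\label{weak}
\chi\in H_B^1(\Omega(u))\,,\qquad\sa(\chi,\theta)=\int_Qf\theta\,\rd(x,z)\quad\text{for all }\theta\in H_B^1(\Omega(u))\,,
\end{equation}
with $f=f_u$.

\subsection{Continuity with Respect to $u$}

The next lemma is a simple case of Mosco convergence, see \cite[Chapter~3]{HP05}.

\begin{lemma}\label{L32}
Let $u_k,u\in\bar S_0$ with $u_k\to u$ uniformly, and let $\ell_k\to\ell$ in $X'$. Let $\chi_k\in H_B^1(\Omega(u_k))$ and $\chi\in H_B^1(\Omega(u))$ represent $\ell_k$ and $\ell$ on these spaces with respect to $\sa$. Then $\chi_k\to\chi$ in $X$.
\end{lemma}

\begin{proof}
The sequence $(\chi_k)$ is bounded, and its weak cluster points vanish above the graph of $u$. Each $\theta\in\mathcal T(u)$ belongs to $\mathcal T(u_k)$ for large $k$, so $\chi$ is the only cluster point by Lemma~\ref{L31}. Finally, $\sa(\chi_k,\chi_k)=\ell_k(\chi_k)\to\ell(\chi)=\sa(\chi,\chi)$.
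\end{proof}

\begin{corollary}\label{C33}
If $u_k\in\bar S_0$ and $u_k\rightharpoonup u$ in $H_0^2(D)$, then $\chi_{u_k}\to\chi_u$ in $X$ and $E_e(u_k)\to E_e(u)$.
\end{corollary}

\begin{proof}
We have $u_k\to u$ uniformly and in $H^1(D)$. Hence $F_{u_k}\to F_u$ and $b_{u_k}\to b_u$ in $L_2$, and Lemma~\ref{L32} applies to \eqref{weak0}.
\end{proof}

\subsection{Regularity: Proof of Theorem~\ref{T1}}

Set $U(u):=\{(x,z)\in\R^{n+1}:z<u(x)\}$. For $P\in H^1(U(u))$, the boundary value $P(x,u(x))$ exists along almost every vertical line.

For $u\in\cD$, the top and the bottom of $\Omega(u)$ are disjoint and smooth. If $\sigma\in C^2$, standard elliptic theory then shows that the solution to \eqref{weak} is of class $H^2$ on the part of $\Omega(u)$ above any compact subset of $D$. It is smooth up to the top if $f$ vanishes near it. We use these facts freely.

\begin{proposition}\label{P34}
Let $0\le\sigma\in C^2(\R^n)$ and $u_0\in\bar S_0$. There are $\delta,c>0$ such that the following holds for $u\in\bar S_0$ with $\|u-u_0\|<\delta$ and $f\in L_2(Q)$. If $\chi$ solves \eqref{weak}, then $P:=\partial_z\chi-\sigma\chi$, extended by zero outside $\Omega(u)$, belongs to $H^1(U(u))$, and
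\begin{equation}\label{reg}
\|P\|_{H^1(U(u))}+\|P\|_{L_4(\Omega(u))}+\|P(\cdot,u)\|_{L_r(D)}\le c\,\|f\|_2\,.
\end{equation}
Moreover, $(u,f)\mapsto P(\cdot,u)$ is continuous from $\bar S_0\times L_2(Q)$ to $L_2(D)$.
\end{proposition}

The function $P$ and the identity \eqref{id} below come from \cite[Section~3]{LNW20}, where $n=1$. The absorption of a critical curvature term in Step~3 is in the spirit of \cite{CM18}.

\begin{proof}
In Steps 1--3 we assume that $u\in\cD$ and $f\in C_c^\infty(\Omega(u))$. Let $Y$ be the closure of $C_c^\infty(Q)$ in $H^1(\Omega(u))$. Elements of $Y$, extended by zero, belong to $H^1(U(u))$.

\smallskip\noindent\textbf{Step 1: $P\in Y$.} Let $\eta\in C_c^\infty(D)$ equal $1$ near $\operatorname{supp}u$. Then $\eta P\in Y$ by the local $H^2$-regularity and the Robin condition. The function $w:=(1-\eta)e^{-\sigma(z+H)}\chi$ belongs to $H_B^1(\Omega(0))$, where $\Omega(0)=D\times(-H,0)$. It satisfies $\partial_zw(\cdot,-H)=0$ and $F:=-\Delta w\in L_2(\Omega(0))$. By Lemma~\ref{L31}, $\int\nabla w\cdot\nabla\theta=\int F\theta$ for all $\theta\in H_B^1(\Omega(0))$.

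We expand $w=\sum w_j(x)e_j(z)$ and $F=\sum F_j(x)e_j(z)$ in the orthonormal basis
\[
e_j(z):=\sqrt{2/H}\,\cos(\mu_j(z+H))\,,\qquad\mu_j:=(j+1/2)\pi/H\,,\qquad j\ge0\,.
\]
Then $w_j\in H_0^1(D)$ solves $-\Delta w_j+\mu_j^2w_j=F_j$, whence
\[
\mu_j^2\|\nabla w_j\|_2^2+\mu_j^4\|w_j\|_2^2\le\|F_j\|_2^2\,.
\]
Thus $\partial_zw=\sum w_je_j'$ converges in $H^1(\Omega(0))$. Let $\eta_1(x)$ be a smooth cut-off which equals $1$ on $\operatorname{supp}(1-\eta)$ and vanishes near $\operatorname{supp}u$. Since $e_j'(-H)=0$, each function $\eta_1e^{\sigma(z+H)}w_je_j'$ lies in $Y$. Hence so does $(1-\eta)P=\eta_1e^{\sigma(z+H)}\partial_zw$.

\smallskip\noindent\textbf{Step 2: an identity.} Let $q:=P(\cdot,u)=\partial_z\chi(\cdot,u)$, which is smooth in $D$. As $\chi(\cdot,u)=0$, we have $(\nabla_x\chi)(\cdot,u)=-q\nabla u$. For $\zeta\in C_c^\infty(Q)$, the equation $\partial_z^2\chi+f=-\Delta_x\chi$ gives
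\[
\nabla\partial_z\chi\cdot\nabla\zeta+f\partial_z\zeta=\partial_z(\nabla_x\chi\cdot\nabla_x\zeta)-\operatorname{div}_x(\partial_z\zeta\,\nabla_x\chi)\,.
\]
By the divergence theorem,
\begin{align*}
\int_{\Omega(u)}(\nabla\partial_z\chi\cdot\nabla\zeta+f\partial_z\zeta)\,\rd(x,z)&=-\int_Dq\nabla u\cdot\nabla[\zeta(\cdot,u)]\,\rd x\\
&=\int_D\operatorname{div}(q\nabla u)\,\zeta(\cdot,u)\,\rd x\,.
\end{align*}
Since $\operatorname{div}(q\nabla u)\in C_c^\infty(D)$ and $\partial_z\chi=P+\sigma\chi\in H^1(\Omega(u))$, the equality of the first and last terms extends to $\zeta\in Y$. The choice $\zeta=P$ yields
\begin{equation}\label{id}
\|\nabla P\|_2^2=\frac12\int_Dq^2\Delta u\,\rd x-\int_{\Omega(u)}\big(f\partial_zP+\nabla(\sigma\chi)\cdot\nabla P\big)\,\rd(x,z)\,.
\end{equation}

\smallskip\noindent\textbf{Step 3: the estimate.} By \eqref{weak}, $\|\chi\|_{H^1}+\|P\|_2\le c\|f\|_2$. Integration along vertical lines gives $\|q\|_2^2\le2\|P\|_2\|\partial_zP\|_2$. By Lemma~\ref{LA}, there is $c_0$ such that $\|q\|_4^2\le c_0\|P\|_{H^1}^2$ whenever $\|u\|\le\|u_0\|+1$. Choose $\delta:=\min\{1,1/(2c_0)\}$ and $b\in L_\infty(D)$ with $\|\Delta u_0-b\|_2\le\delta$. Then
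\[
\frac12\int_Dq^2\Delta u\,\rd x\le\delta\|q\|_4^2+\frac12\|b\|_\infty\|q\|_2^2\le\frac12\|P\|_{H^1}^2+\|b\|_\infty\|P\|_2\|\nabla P\|_2\,.
\]
Together with \eqref{id} and Young's inequality, this gives $\|P\|_{H^1}\le c\|f\|_2$. Lemma~\ref{LA}, applied to $P(x,z-t)$, bounds $P(\cdot,u-t)$ in $L_4$ and $L_r$ by $c\|f\|_2$, uniformly in $t\ge0$. Taking $t=0$, and integrating over $0<t<H+\max u$, we obtain the rest of \eqref{reg}.

\smallskip\noindent\textbf{Step 4: approximation.} For general $(u,f)$, choose $u_k\in\cD$ and $f_k\in C_c^\infty(\Omega(u_k))$ with $u_k\to u$ in $H^2$ and $f_k\to f\mathbf 1_{\Omega(u)}$ in $L_2$. By Lemma~\ref{L32}, the corresponding functions $P_k$ converge to $P$ in $L_2(\R^{n+1})$. Every compact subset of $U(u)$ lies in $U(u_k)$ for large $k$. Hence $P\in H^1(U(u))$, and the first two bounds in \eqref{reg} follow by lower semicontinuity. Next, for $\varepsilon>0$,
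\[
\Big\|P_k(\cdot,u_k)-\frac1\varepsilon\int_{u_k-\varepsilon}^{u_k}P_k(\cdot,z)\,\rd z\Big\|_2\le\sqrt\varepsilon\,\|\partial_zP_k\|_{L_2(U(u_k))}\le c\sqrt\varepsilon\,,
\]
and likewise for $(u,P)$. For fixed $\varepsilon$, the averages converge in $L_2$ as $k\to\infty$. Therefore $P_k(\cdot,u_k)\to P(\cdot,u)$ in $L_2(D)$, and Fatou's lemma completes the proof of \eqref{reg}. Now that \eqref{reg} is known, the same argument applies to every convergent sequence in $\bar S_0\times L_2(Q)$ and proves the continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Apply Proposition~\ref{P34} with $f=f_u$. Then $\partial_z\psi_u=P+\sigma\chi_u+\partial_zh_u$ belongs to $H^1(\Omega(u))$. As $P\in H^1(U(u))$ vanishes for $z<-H$, we have $P(\cdot,-H)=0$. By \eqref{A1}, this is the Robin condition. Finally, $q_u=P(\cdot,u)$ almost everywhere in $D$, including on $\cC(u)$.
\end{proof}

\section{Shape Derivative of the Electrostatic Energy}\label{S4}

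In this section we assume \eqref{A1} and begin with smooth deflections, following the usual method of \cite[Chapter~5]{HP05}.

\begin{lemma}\label{L41}
For $u\in\cD$ and $\vartheta\in C_c^\infty(D)$,
\[
\frac{\rd}{\rd t}E_e(u+t\vartheta)\Big|_{t=0}=\int_Dg(u)\vartheta\,\rd x\,.
\]
\end{lemma}

\begin{proof}
Let $\omega\in C^\infty(\R)$ vanish near $-H$ and equal $1$ on $[\min u,\infty)$. Put
\[
\phi(x,z):=\vartheta(x)\omega(z)\,,\qquad\Theta_t(x,z):=(x,z+t\phi(x,z))\,,\qquad j_t:=1+t\partial_z\phi\,.
\]
If $\min j_t>0$, then $\Theta_t$ maps $\Omega(u)$ diffeomorphically onto $\Omega(u+t\vartheta)$. The function $(h_{u+t\vartheta}-\Phi)\circ\Theta_t-(h_u-\Phi)$ vanishes on the graph of $u$ and for $x\notin\operatorname{supp}\vartheta$, so it belongs to $H_B^1(\Omega(u))$. Writing the competitors for $\psi_{u+t\vartheta}$ as $\Phi+\xi\circ\Theta_t^{-1}$, we obtain
\begin{equation}\label{minJ}
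-E_e(u+t\vartheta)=\min\{J(t,\xi)\,:\,\xi\in h_u-\Phi+H_B^1(\Omega(u))\}\,,
\end{equation}
where
\begin{align*}
J(t,\xi)&:=\frac12\int_{\Omega(u)}\Big|(\nabla\Phi)\circ\Theta_t+\nabla\xi-\frac{t\,\partial_z\xi}{j_t}\nabla\phi\Big|^2j_t\,\rd(x,z)\\
&\qquad+\frac12\int_D\sigma\,|(\Phi+\xi)(\cdot,-H)-\fh_{u+t\vartheta}|^2\,\rd x\,.
\end{align*}
For small $t$, these quadratic functionals are uniformly convex, and their coefficients are of class $C^1$ in $t$. Hence the minimizers $\xi_t$ converge in $H^1$ to $\xi_0=\psi_u-\Phi$ as $t\to0$. From
\[
J(t,\xi_t)-J(0,\xi_t)\le E_e(u)-E_e(u+t\vartheta)\le J(t,\xi_0)-J(0,\xi_0)
\]
we conclude that the derivative exists and equals $-\partial_tJ(0,\xi_0)$.

Write $\psi=\psi_u$. Since $\Delta\psi=0$, the $t$-derivative at $t=0$ of the volume integrand of $J(t,\xi_0)$ is
\[
\nabla\psi\cdot(\phi\nabla\partial_z\Phi-\partial_z\xi_0\nabla\phi)+\frac12|\nabla\psi|^2\partial_z\phi=\frac12\partial_z(\phi|\nabla\psi|^2)-\operatorname{div}(\phi\,\partial_z\xi_0\nabla\psi)\,.
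\]
On the graph of $u$ we have $\xi_0=0$ and $\partial_z\xi_0=p_u$, so that
\begin{equation}\label{N}
\nabla\psi=\nabla\Phi+p_uN\,,\qquad N:=(-\nabla u,1)\,.
\end{equation}
The volume integral thus contributes
\[
\int_D\Big[\frac12|\nabla\psi|^2-p_u\nabla\psi\cdot N\Big](\cdot,u)\,\vartheta\,\rd x=\frac12\int_D\big[|(\nabla\Phi)(\cdot,u)|^2-p_u^2|N|^2\big]\vartheta\,\rd x\,.
\]
The second integral in $J$ contributes $-\int_D\sigma[\psi(\cdot,-H)-\fh_u]\partial_w\fh(\cdot,u)\vartheta\,\rd x$. The sum is $-\int_Dg(u)\vartheta\,\rd x$.
\end{proof}

\section{Proofs of Theorem~\ref{T2} and Theorem~\ref{T3}}

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $u\in\bar S_0$. Since $u_-\le H$,
\begin{equation}\label{neg}
\int_D|\nabla u_-|^2\,\rd x=\int_Du_-\Delta u\,\rd x\le H|D|^{1/2}\|u\|\,.
\end{equation}
The function $\theta(x,z):=h(x,z,z_+)-h(x,z,\max\{z_+,u(x)\})$ is continuous and belongs to $H^1(Q)$. It vanishes if $u(x)\le0$ or $z\ge u(x)$, so $\theta\in H_B^1(\Omega(u))$. In $\Omega(u)$,
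\begin{equation}\label{Psi}
\Psi:=\theta+h_u=\begin{cases}h(x,z,-u_-(x))\,,&z<0\,,\\ \Phi(x,z)\,,&z\ge0\,.\end{cases}
\end{equation}
In the first case the arguments of $h$ stay in a fixed compact set, so that $|\Psi|\le c$ and $|\nabla\Psi|^2\le c(1+|\nabla u_-|^2)$ there. Consequently, by \eqref{neg},
\[
-E_e(u)\le\mathcal G(u)[\theta]\le c\Big(1+\|u\|+\int_Dm(u_+)\,\rd x\Big)\,.
\]
By \eqref{growth}, the last integral is at most $\varepsilon\|u\|_\gamma^\gamma+c(\varepsilon)$ for every $\varepsilon>0$. We have $\|u\|_2\le c\|u\|$ and, as $n\le2$, also $\|u\|_4\le c\|\nabla u\|_2$. For both values of $\gamma$, a small $\varepsilon$ therefore gives
\[
E(u)\ge\frac\beta4\|u\|^2-c\,.
\]
The set $\bar S_0$ is weakly closed, $E_m$ is weakly lower semicontinuous, and $E_e$ is weakly sequentially continuous by Corollary~\ref{C33}. Hence a minimizer exists.
\end{proof}

\begin{remark}\label{R1}\rm
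Let $\sigma$ be constant, and take
\[
\fh(x,w)=Aw^{\gamma/2}\,,\qquad h(x,z,w)=\fh(x,w)\,\frac{\sigma(w-z)}{1+\sigma(H+w)}\,.
\]
Then \eqref{A1} holds, $\Phi=0$, and $m(w)=A^2w^\gamma$. For $0\le u\in\cD$, the potential vanishes on $\partial D\times(-H,0)$. Thus $\|\psi_u(\cdot,-H)\|_2\le c\|\nabla\psi_u\|_{L_2(\Omega(0))}$, which implies $-E_e(u)\ge c'\|\fh_u\|_2^2$ with $c'>0$ independent of $u$ and $A$. It follows that
\[
E(tu)\le t^\gamma\big(E_m(u)-c'A^2\|u\|_\gamma^\gamma\big)\,,\qquad t\ge1\,,
\]
so $E$ is unbounded from below when $A$ is large.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{T3}]
By Proposition~\ref{P34}, $u\mapsto q_u$ is continuous into $L_2(D)$ and locally bounded in $L_r(D)$. It is thus continuous into $L_s(D)$ for $s<r$. The map $u\mapsto\nabla u$ is continuous into $L_s(D)$ for all $s<\infty$. By Corollary~\ref{C33} and the trace theorem, $u\mapsto\psi_u(\cdot,-H)$ is continuous into $L_r(D)$. The continuity of $g$ now follows from \eqref{g} and H\"older's inequality.

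For $u,v\in\cD$, formula \eqref{ftc} is a consequence of Lemma~\ref{L41}. For $u,v\in\bar S_0$, choose $u_k\to u$ and $v_k\to v$ with $u_k,v_k\in\cD$. The union of the segments $[u_k,v_k]$ is relatively compact in $\bar S_0$, so $g$ is bounded in $L_1(D)$ on it. Corollary~\ref{C33} and dominated convergence then give \eqref{ftc}.

Finally, \eqref{ftc} and the continuity of $g$ show that the right derivative of $t\mapsto E(u+t(v-u))$ at $t=0$ is the left-hand side of \eqref{VI}. At a local minimizer it is non-negative.
\end{proof}

\section{Proofs of Theorem~\ref{T4} and Theorem~\ref{T5}}

We now assume \eqref{ex}, and \emph{all constants in this section are independent of $\lambda\ge1$ and $V$}. We let $h$, $\psi_u$, $\chi_u$, $p_u$, and $W(u):=-E_e(u)\ge0$ refer to the voltage $1$. With $d:=1/\sigma$,
\[
h=\frac{d+H+z}{d+H+w}\,,\qquad\Phi=1\,,
\]
and $d$ is bounded in $C^2(\bar D)$ uniformly in $\lambda$. At voltage $V$ the energy and the force are
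\[
E_V=E_m-V^2W\,,\qquad g=V^2g_1\,,\qquad g_1(u):=\frac12(1+|\nabla u|^2)p_u^2\ge0\,.
\]
If $u$ minimizes $E_V$ on a set containing $0$, then $E_V(u)\le E_V(0)\le0$, that is,
\begin{equation}\label{basic}
\frac\beta2\|u\|^2\le E_m(u)\le V^2W(u)\,.
\end{equation}
If $u$ is a contact-free solution to \eqref{VI}, then $\min u>-H$ and therefore
\begin{equation}\label{EL}
V^2\int_Dg_1(u)\varphi\,\rd x=-\int_D\big\{\beta\Delta u\Delta\varphi+(\tau+\alpha\|\nabla u\|_2^2)\nabla u\cdot\nabla\varphi\big\}\,\rd x\,,\quad\varphi\in H_0^2(D)\,.
\end{equation}

\subsection{Estimates on the Electrostatic Energy}

The function $\Psi$ from \eqref{Psi} equals $1$ for $z\ge0$, while
\[
|\nabla\Psi|^2\le c\,\frac{1+|\nabla u_-|^2}{(d+H-u_-)^2}\ \text{ for }z<0\,,\qquad\sigma\Psi(\cdot,-H)^2\le\frac1{d+H-u_-}\,.
\]
Moreover, $\psi_u(\cdot,-H)=1$ on $\cC(u)$. Using \eqref{neg}, we obtain, for $u\in\bar S_0$,
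\begin{equation}\label{W}
\frac12\int_{\cC(u)}\sigma\,\rd x\le W(u)\le c\int_D\frac{1+|\nabla u_-|^2}{d+H-u_-}\,\rd x\le c\lambda(1+\|u\|)\,.
\end{equation}

\begin{lemma}\label{L61}
There are $\rho,K>0$ such that $B_\rho:=\{u\in H_0^2(D):\|u\|\le\rho\}$ consists of contact-free functions in $\bar S_0$, $W\le K$ on $B_\rho$, and
\[
W(u+\vartheta)+W(u-\vartheta)-2W(u)\le K\|\vartheta\|^2\qquad\text{whenever }u\pm\vartheta\in B_\rho\,.
\]
\end{lemma}

\begin{proof}
Choose $\rho$ such that $|u|\le H/8$ on $B_\rho$ and $\rho<\delta$, where $\delta$ is given by Proposition~\ref{P34} for $\sigma=0$ and $u_0=0$. The bound on $W$ follows from \eqref{W}. For $u\in B_\rho$, the formula for $h$ and \eqref{weak} give
\[
\|\partial_zh_u\|_\infty+\|f_u\|_2+\|\chi_u\|_{H^1}\le c\,.
\]
Let $\eta(z)$ be smooth, vanish near $-H$, and equal $1$ for $z\ge-3H/4$. Then $\eta\chi_u$ solves \eqref{weak} with $\sigma=0$ and $f=\eta f_u-2\eta'\partial_z\chi_u-\eta''\chi_u$. By \eqref{reg},
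\begin{equation}\label{L4}
\|\partial_z\psi_u\|_{L_4(\Omega(u)\cap\{z>-3H/4\})}\le c\,.
\end{equation}

By density we may assume that $u,\vartheta\in C_c^\infty(D)$. In the proof of Lemma~\ref{L41}, choose $0\le\omega\le1$ with $\omega=0$ for $z\le-3H/4$, $\omega=1$ for $z\ge-H/4$, and $|\omega'|\le4/H$. Since $\vartheta\in B_\rho$, we have $|\vartheta\omega'|\le1/2$, so \eqref{minJ} holds for $|t|\le1$. The second integral in $J(t,\xi_0)$ does not depend on $t$, and the integrand of the first one is
\[
j_t|\nabla_x\psi_u|^2-2t\omega\,\partial_z\psi_u\,\nabla\vartheta\cdot\nabla_x\psi_u+\frac{1+t^2\omega^2|\nabla\vartheta|^2}{j_t}\,|\partial_z\psi_u|^2\,.
\]
The first two terms are affine in $t$. Hence
\begin{align*}
W(u+\vartheta)+W(u-\vartheta)-2W(u)&\le J(1,\xi_0)+J(-1,\xi_0)-2J(0,\xi_0)\\
&=\int_{\Omega(u)}\frac{\omega^2|\nabla\vartheta|^2+(\vartheta\omega')^2}{1-(\vartheta\omega')^2}\,|\partial_z\psi_u|^2\,\rd(x,z)\,.
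\end{align*}
By \eqref{L4}, the last integral is at most $c\|\vartheta\|_{W_4^1}^2\le c\|\vartheta\|^2$.
\end{proof}

By \eqref{W}, contact on a set of positive measure makes $W$ of order $\lambda$. The next lemma shows that a minimizer cannot gain that much energy without touching down.

\begin{lemma}\label{L62}
Every contact-free minimizer $u$ of $E_V$ satisfies $W(u)\le c(1+V^2)$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} We claim that, for all $u\in\bar S_0$,
\begin{equation}\label{flux}
W(u)\le c+c\,(1+\|u\|)^{1/2}\Big(\int_Du_-^2\,g_1(u)\,\rd x\Big)^{1/2}\,.
\end{equation}
By continuity we may assume that $u\in\cD$. Let $\sa_u$ be the form $\sa$ with $Q$ replaced by $\Omega(u)$, and put $\Psi_0(x,z):=h(x,\min\{z,0\},0)$. Then $\sa_u(\Psi_0,\Psi_0)\le c$ and $\sa_u(\psi_u,\chi_u)=0$. The Lipschitz function $h_u-\Psi_0$ vanishes in $\Omega(u)$ for $x\notin\operatorname{supp}u$ and equals $u_-/(d+H)$ on the graph of $u$. Green's formula, the Robin condition, and \eqref{N} give
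\[
2W(u)=\sa_u(\psi_u,h_u)=\sa_u(\psi_u,\Psi_0)+\int_D\frac{u_-}{d+H}\,(1+|\nabla u|^2)\,p_u\,\rd x\,.
\]
The first term on the right is at most $W(u)+c$. The Cauchy-Schwarz inequality and \eqref{neg}, applied to the second one, yield \eqref{flux}.

\smallskip\noindent\textbf{Step 2.} For $u\in\cD$,
\[
\|\nabla u_-\|_4^4=\int_Du_-\operatorname{div}(|\nabla u|^2\nabla u)\,\rd x\le cH\|\nabla u_-\|_4^2\,\|u\|\,.
\]
So $\|\nabla u_-\|_4^2\le c\|u\|$, and this extends to $\bar S_0$ by density. Hence $\varphi:=u_-^2$ belongs to $H_0^2(D)$, with $\|\varphi\|\le c\|u\|$ and $|\nabla\varphi|\le2H|\nabla u|$. If $u$ is a contact-free minimizer, then \eqref{EL} and \eqref{basic} imply
\[
V^2\int_Du_-^2\,g_1(u)\,\rd x\le cE_m(u)\le cV^2W(u)\,.
\]
Inserting this in \eqref{flux} gives $W(u)\le c(1+\|u\|)$. By \eqref{basic}, $W(u)\le c(1+VW(u)^{1/2})$, and the assertion follows.
\end{proof}

\subsection{Proof of Theorem~\ref{T4}}

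\textbf{(a)} We have $E_m(u+\vartheta)+E_m(u-\vartheta)-2E_m(u)\ge\beta\|\vartheta\|^2$. By Lemma~\ref{L61}, $E_V$ is therefore strictly convex on $B_\rho$ if $KV^2<\beta$. It then has a unique minimizer $u_V$ on this weakly compact set. By \eqref{basic} and Lemmas~\ref{L61} and~\ref{L62}, we can fix $V_1<(\beta/K)^{1/2}$ so small that, for $V\le V_1$, the function $u_V$ and all contact-free minimizers of $E_V$ satisfy
\begin{equation}\label{small}
E_m(u)\le\beta\rho^2/8\,,\qquad\text{and so}\qquad\|u\|\le\rho/2\,.
\end{equation}
Thus $u_V$ is a strict local minimizer, and
\begin{equation}\label{alt}
\text{for $V\le V_1$, a minimizer of $E_V$ either equals $u_V$ or touches down.}
\end{equation}
By \eqref{basic} and \eqref{W}, every minimizer satisfies
\begin{equation}\label{bd}
\|u\|^2\le c\lambda V^2(1+\|u\|)\,.
\end{equation}
For a small $c_1\le V_1$ and $V\le c_1\lambda^{-1/2}$, this gives $u\in B_\rho$, and hence $u=u_V$.

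\smallskip\noindent\textbf{(b)} Fix $w\in\bar S_0$ with $|\cC(w)|>0$. By \eqref{W}, $W(w)\ge c_0\lambda$ with $c_0>0$. If $u$ is a contact-free minimizer, then $E_V(u)\le E_V(w)$ and Lemma~\ref{L62} give
\[
c_0\lambda\le W(u)+V^{-2}E_m(w)\le c\,(1+V^2+V^{-2})\,.
\]
Hence there are $c_2,c_3,\lambda_*$ such that, for $\lambda\ge\lambda_*$,
\begin{equation}\label{mid}
\text{every minimizer touches down if }\ c_2\lambda^{-1/2}\le V\le c_3\lambda^{1/2}\,.
\end{equation}
We enlarge $\lambda_*$ so that $c_2\lambda_*^{-1/2}<V_1\le c_3\lambda_*^{1/2}$, and define
\[
V_*:=\inf\{V>0\,:\,\text{some minimizer of $E_V$ touches down}\}\,.
\]
Then $c_1\lambda^{-1/2}\le V_*\le c_2\lambda^{-1/2}<V_1$, and (i) follows from \eqref{alt}.

By \eqref{bd} and Corollary~\ref{C33}, any sequence of minimizers for voltages tending to $V_*$ has a subsequence converging weakly in $H^2$, and uniformly, to a minimizer of $E_{V_*}$. Applying this to $u_V$ as $V\nearrow V_*$, we find a minimizer in $B_\rho$, which must be $u_{V_*}$. Applying it to minimizers which touch down, we find a minimizer $u^*$ with $\min u^*=-H$. This proves (ii).

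Finally, let $V_*<V\le V_1$ and let $v$ minimize $E_V$. The minimality of $u^*$ and of $v$ gives
\[
V_*^2\,[W(v)-W(u^*)]\le E_m(v)-E_m(u^*)\le V^2\,[W(v)-W(u^*)]\,.
\]
Thus $W(v)\ge W(u^*)$, and then $E_m(v)\ge E_m(u^*)>\beta\rho^2/2$, since $u^*\notin B_\rho$. By \eqref{small}, $v\ne u_V$, so $v$ touches down by \eqref{alt}. The remaining voltages in (iii) are covered by \eqref{mid}. \qed

\subsection{Proof of Theorem~\ref{T5}}

Fix balls $B\Subset B'\Subset D$. We compare a lower bound on the force in $B$ with an upper bound derived from \eqref{EL}.

\smallskip\noindent\textbf{Step 1: lower bound.} Let $e>0$ be the first Dirichlet eigenfunction of $-\Delta$ in $B$, with eigenvalue $k^2$. Put $\sigma_*:=\min_{\bar D}\sigma_0\le\sigma$ and
\[
Z(z):=\sigma_*^{-1}\cosh(k(z+H))+k^{-1}\sinh(k(z+H))\,.
\]
Then $eZ$ is harmonic. Let $u\in\cD$. Since $0\le h_u\le1$ in $\Omega(u)$, testing \eqref{weak0} with $(\psi_u-1)_+$ and $(\psi_u)_-$ shows that $0\le\psi_u\le1$. We apply Green's second identity to $eZ$ and $1-\psi_u$ on the part of $\Omega(u)$ above $B$. The lateral boundary term $-(1-\psi_u)Z\,\partial_\nu e$ is non-negative, so that
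\[
\int_Be\,Z(u)\,(1+|\nabla u|^2)\,p_u\,\rd x\ge\int_Be\,\Big[\frac\sigma{\sigma_*}\psi_u+1-\psi_u\Big](\cdot,-H)\,\rd x\ge\int_Be\,\rd x\,.
\]
By the Cauchy-Schwarz inequality,
\begin{equation}\label{low}
1\le c\,Z\big(\sup\nolimits_Bu\big)^2\int_B(1+|\nabla u|^2)\,\rd x\int_Bg_1(u)\,\rd x\,.
\end{equation}
This extends to all $u\in\bar S_0$ by continuity.

\smallskip\noindent\textbf{Step 2: upper bound.} Let $L:=\beta\Delta^2-\tau\Delta$ and $b:=\tau/(2\beta)$. Let $v\in H_0^1(D)$ solve $-\Delta v+bv=1$. The assumption on $D$ implies $v\in H^2(D)$, see \cite[Chapters~2 and~3]{Gr85}, and hence $\varphi:=v^2\in H_0^2(D)$. In $D$, the function $v$ is smooth, and the strong maximum principle gives $v>0$ and $bv<1$. From
\[
\Delta\varphi=2|\nabla v|^2+2b\varphi-2v\,,\qquad\Delta|\nabla v|^2=2|\nabla^2v|^2+2b|\nabla v|^2\,,
\]
we obtain
\[
L\varphi=\beta\big[4|\nabla^2v|^2+4b|\nabla v|^2+2(1-bv)\big]>0\ \text{ in }D\,,\qquad L\varphi\in L_1(D)\,.
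\]
For $\tau=0$, this use of the squared torsion function is borrowed from Schnieders and Sweers \cite{SS20}.

Let $u$ be a contact-free solution to \eqref{VI}. Since $C_c^\infty(D)$ is dense in $H_0^2(D)$, the right-hand side of \eqref{EL} equals $-\int_DuL\varphi\,\rd x$. Hence
\[
V^2\int_Dg_1(u)\varphi\,\rd x+\int_D(u+H)L\varphi\,\rd x=H\int_DL\varphi\,\rd x\,.
\]
Both integrands on the left are non-negative, so that
\begin{equation}\label{up}
V^2\|g_1(u)\|_{L_1(B')}+\|u\|_{L_1(B')}\le c\,.
\end{equation}
In $B'$ we write $u=u_1+u_2$, where $u_1\in H_0^2(B')$ solves $Lu_1=-V^2g_1(u)$, and $Lu_2=0$. As $L_1(B')$ embeds in $H^{-2}(B')$, the function $u_1$ is bounded in $H^2(B')$ by \eqref{up}. Interior estimates then give $\|u_2\|_{H^2(B)}\le c\|u_2\|_{L_1(B')}\le c$. Thus $\|u\|_{H^2(B)}\le c$, and \eqref{low} yields $\int_Bg_1(u)\,\rd x\ge1/c$. By \eqref{up}, $V$ is bounded by a constant $V_2$.

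The last assertion of the theorem follows from Theorem~\ref{T4}(b) and Theorem~\ref{T3}. \qed

\appendix

\section{A Trace Inequality}

\begin{lemma}\label{LA}
Let $\kappa>0$. There is $c>0$ such that
\[
\|P(\cdot,u)\|_{L_r(\R^n)}\le c\,\|P\|_{H^1(U(u))}
\]
for all $u\in C_c^\infty(D)$ with $\|u\|\le\kappa$ and all $P\in H^1(U(u))$.
\end{lemma}

For $n=2$ the proof combines two known ideas. The curves in Step~1 reflect the non-tangential accessibility of Zygmund domains \cite{JK82}, and Step~2 is a special case of the trace theorem of Adams \cite{Ad73}.

\begin{proof}
If $n=1$, then $|u'|\le c(\kappa)$, and the substitution $z\mapsto z-u(x)$ reduces the claim to the trace theorem in a half-plane. Let $n=2$, so that $r=4$. By density we may assume that $P\in C_c^\infty(\R^3)$.

\smallskip\noindent\textbf{Step 1.} Fix $x\in\R^2$ and put $X:=(x,u(x))$. For $t>0$, let $a_t$ be the mean value of $\nabla u(x+ty)$ over $|y|<1$. The function
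\[
v(y):=t^{-1}[u(x+ty)-u(x)]-a_t\cdot y
\]
satisfies $v(0)=0$ and $\|\nabla^2v\|_{L_2(\R^2)}\le\kappa$, and $\nabla v$ has mean value zero on the unit disc. By the Poincar\'e and Morrey inequalities, there is a universal $c_0$ with $|v(y)|\le c_0\kappa$ for $|y|\le2$. Moreover, $t\,\partial_ta_t$ is the mean value of $\nabla^2v(y)y$ over the unit disc, so $|t\,\partial_ta_t|\le\kappa$.

Set $\langle a\rangle:=(1+|a|^2)^{1/2}$, $A:=1+c_0\kappa$, and
\[
X_t:=X+t\,\big(a_t/\langle a_t\rangle,\,-A\big)\,.
\]
Then $|\partial_tX_t|\le1+A+\kappa$. Let $Y=(y,\zeta)\in\R^3$ with $|Y|<1/2$. The graph of $u$ passes above $X_t+tY$ at a vertical distance of at least
\[
t\Big(\frac{|a_t|^2}{\langle a_t\rangle}+a_t\cdot y-c_0\kappa+A-\zeta\Big)\ge t\Big(\langle a_t\rangle-1-\frac{\langle a_t\rangle}2+1\Big)>0\,.
\]
Hence the ball $B_t$ with center $X_t$ and radius $t/2$ lies in $U(u)$. The curve $t\mapsto X_t+tY$ starts at $X$ and eventually leaves the support of $P$. We integrate $\nabla P$ along it and average over $Y$. Since $|X-Y'|\le(2+A)t$ for $Y'\in B_t$, Fubini's theorem gives
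\[
|P(X)|\le c\int_0^\infty t^{-3}\int_{B_t}|\nabla P(Y')|\,\rd Y'\,\rd t\le c\int_{U(u)}\frac{|\nabla P(Y')|}{|X-Y'|^2}\,\rd Y'\,.
\]

\smallskip\noindent\textbf{Step 2.} For $X=(x,u(x))$ and $X'=(x',u(x'))$, scaling shows that
\[
\int_{\R^3}\frac{\rd Y}{|X-Y|^2|X'-Y|^2}=\frac c{|X-X'|}\le\frac c{|x-x'|}\,.
\]
Let $0\le\varphi\in L_{4/3}(\R^2)$. By Step~1 and the Cauchy-Schwarz inequality,
\[
\int_{\R^2}\varphi\,|P(\cdot,u)|\,\rd x\le c\,\|\nabla P\|_{L_2(U(u))}\Big(\iint\frac{\varphi(x)\varphi(x')}{|x-x'|}\,\rd x\,\rd x'\Big)^{1/2}\,.
\]
By the Hardy-Littlewood-Sobolev inequality in $\R^2$ \cite[Theorem~4.3]{LL01}, the double integral is at most $c\|\varphi\|_{4/3}^2$. The claim follows by duality.
\end{proof}

\end{document}
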